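\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\la}{\lambda}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fe}{\mathfrak e}
\newcommand{\be}{\mathbf e}
\newcommand{\LSU}{\Lambda {\rm SU}_{2,\sigma}}
\newcommand{\LSL}{\Lambda {\rm SL}_2\C_{\sigma}}
\newcommand{\LP}{\Lambda^{+} {\rm SL}_2\C_{\sigma}}
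\newcommand{\LPR}{\Lambda^{+}_{\R} {\rm SL}_2\C_{\sigma}}
\newcommand{\LN}{\Lambda^{-}_{*} {\rm SL}_2\C_{\sigma}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\di}{\operatorname{diag}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\arccot}{\operatorname{arccot}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Discrete CMC surfaces on general graphs]{The converse Weierstrass representation and a variational principle for discrete constant mean curvature surfaces on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Hoffmann, Kobayashi and Ye gave a geometric and an algebraic definition of discrete constant mean curvature (CMC) surfaces on general graphs, and constructed the algebraic ones from the additive rational Toda system. They left open whether the two definitions agree and whether the surfaces obey a variational principle. We study both questions for non-zero mean curvature. A regular geometric CMC surface comes from the Toda system if and only if one real number vanishes at each vertex and each face. For surfaces in general position this is automatic on triangulations, and it can fail on every other isoradial graph. Moreover, the algebraic surfaces with non-degenerate triangles are exact critical points of an explicit local functional. On fine triangulations this functional is area plus $2H$ times volume, up to an error of fourth order per cell.
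\end{abstract}
\maketitle

\section*{Introduction}
There are two established ways to discretize surfaces of constant mean curvature (CMC in short). One takes critical points of polyhedral area under a volume constraint \cite{PR}. The other discretizes the Lax pair \cite{BP}. The second way keeps the associated family, and it keeps the construction from holomorphic data of Dorfmeister, Pedit and Wu \cite{DPW}, which Hoffmann \cite{H} carried over to $\Z^2$.

Hoffmann, Kobayashi and Ye \cite{HKY} extended the integrable theory to general graphs. Their surfaces come in pairs, one on the graph and one on its dual. The pairs are defined geometrically, by quaternionic equations for the vertices, and algebraically, by extended frames. The main theorem \cite[Theorem 1.6]{HKY} produces a CMC pair from a solution of the additive rational Toda system, and recovers such a solution from an extended frame. The converse half therefore starts from a frame and not from a surface. It also needs the frame to admit a Birkhoff decomposition at every vertex. Whether a geometric pair has a frame at all is left open in \cite[Remark 4.8]{HKY}. A second question, posed in \cite[Section 5]{HKY}, asks for a variational description.

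We answer the first question for non-zero mean curvature. Theorem \ref{thm:main} gives a local necessary and sufficient condition for a geometric pair to come from the Toda system, with no assumption on frames or decompositions. Theorem \ref{thm:graphs} shows that this condition follows from the geometric definition on triangulations, and on no other graph in a class containing all isoradial graphs. In particular the two definitions are not equivalent. For the second question, Theorem \ref{thm:var} gives an explicit functional for which the algebraic pairs are critical, and Proposition \ref{prp:expansion} relates it to area and volume.

The closest earlier results are the following. Bobenko and Romon \cite[Theorem 6]{BR} reconstructed the Lax pair of a circular CMC net on $\Z^2$ with given Gauss map. Here the graph is arbitrary, the labels are complex, and no Gauss map is given. Skew parallelograms were linked to CMC nets by Hoffmann, Sageman-Furnas and Wardetzky \cite{HSW}. Nets of skew parallelograms were studied by Schief \cite{S} and by Hoffmann, Sageman-Furnas and Steinmeier \cite{HSS}, who also obtained a construction of CMC nets from holomorphic data by factorizing Lax matrices. We take the quaternionic parallelogram equation and its linear Lax pair from these works. The counting of powers of the spectral parameter in Section \ref{sc:DPW} is that of \cite{H,HKY}.

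On the variational side, Lam \cite{L} proved that the minimal surfaces obtained from P-nets are critical for area. Soliman, Schr\"oder and Pinkall \cite{SSP} construct a different class of discrete CMC surfaces from harmonic maps. Dihedral angles enter our functional as they enter the Schl\"afli formula; actions of this kind were recently used for origami by Ichikawa and Shibayama \cite{IS}.

\section*{Convention}
Let $\cG$ be a locally finite, strongly regular cell decomposition of the oriented plane, sphere or closed disk. Its vertices are \emph{black}. The vertices of the dual graph $\cG^*$ are \emph{white}: there is one for each face, and in the case of the disk one more outside each boundary edge. The quad-graph $\cD$ has both kinds of vertices and one quadrilateral for each edge of $\cG$. Every interior edge of $\cD$ has an interior white endpoint.

The vertices $(v_0,v_1,v_2,v_3)$ of a quadrilateral $Q$ are listed counterclockwise with $v_0,v_2$ black. The edges $v_0v_1$, $v_2v_3$ are of the \emph{first kind} in $Q$, and the other two are of the \emph{second kind}. An interior edge is of the first kind in exactly one of its two quadrilaterals. A \emph{strip} is a maximal chain of edges in which consecutive edges are opposite in a quadrilateral. A \emph{labelling} is a function on edges which is constant on strips. Its values on the two kinds of edges of $Q$ carry the indices $1$ and $2$.

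We identify $\R^3$ with $\Im\HH$, and $\HH$ with the real multiples of ${\rm SU}_2$. A pair $f:\cV(\cG)\to\R^3$, $f^*:\cV(\cG^*)\to\R^3$ is written as one map $F:\cV(\cD)\to\R^3$, and $F_i=F(v_i)$. For an edge $\fe$ with black endpoint $b$ and white endpoint $w$ we put
\[
a_\fe=f^*(w)-f(b),\qquad \ell_\fe=|a_\fe|.
\]
Throughout $H>0$, $\la=e^{\I t}$ and $\sigma_3=\di(1,-1)$. Loop groups are recalled in Appendix \ref{app:loop}.

\section{Main results}\label{sc:main}

\subsection{Geometric and algebraic CMC pairs}
We first recall \cite[Definitions 1 and 2]{HKY}.

\begin{Definition}[Geometric definition]\label{def:geo}
The map $F=(f,f^*)$ is a \emph{CMC pair} if there are real numbers $R_Q,R_Q^*$ such that the hyperedges $E_Q=R_Q+F_2-F_0\neq0$ and $E_Q^*=R_Q^*+F_3-F_1$ satisfy
\begin{equation}\label{eq:cmc}
F_3-F_2=E_Q^{-1}(F_0-F_1)E_Q,\qquad F_3-F_0=E_Q^{-1}(F_2-F_1)E_Q
\end{equation}
on every quadrilateral, and the isothermic condition
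\begin{equation}\label{eq:iso}
\sum_{Q\ni w}E_QE_Q^*=0
\end{equation}
at every interior white vertex $w$, each $Q$ being listed with $v_1=w$.
\end{Definition}

The orientations in \eqref{eq:iso} are those of \cite[Example 2]{HKY}. We call $F$ \emph{regular} if $F_0\neq F_2$ on every quadrilateral and $a_\fe\ne0$ on every edge. It is in \emph{general position} if at every white vertex any three or fewer of the vectors $a_\fe$ are linearly independent. General position implies regularity.

Since $E_Q$ commutes with $F_2-F_0$, the two equations in \eqref{eq:cmc} are equivalent to each other. They imply that $\ell$ is a labelling. With $m=F_1+F_3-F_0-F_2$, the real and imaginary parts of $E_Q(F_3-F_2)=(F_0-F_1)E_Q$ read
\begin{equation}\label{eq:vector}
\langle F_2-F_0,m\rangle=0,\qquad R_Q\,m+(F_2-F_0)\times(F_3-F_1)=0.
\end{equation}
Hence $F$ determines $R_Q$ unless the four points are collinear.

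\begin{Definition}\label{def:bal}
A CMC pair is \emph{balanced} if \eqref{eq:cmc} holds with numbers $R_Q$ for which
\begin{equation}\label{eq:bal}
\sum_{Q\ni v}R_Q=0\qquad\text{at every interior vertex $v$ of $\cD$.}
\end{equation}
\end{Definition}

For a map $\cP:\cV(\cD)\to\LSU$ the Sym--Bobenko formula is
\begin{equation}\label{eq:sym}
F=-\frac1H\Big(\cP^{-1}\partial_t\cP\mp\frac{\I}{2}\,\cP^{-1}\sigma_3\cP\Big)\Big|_{t=0},
\end{equation}
with the upper sign at black and the lower sign at white vertices. Other values of $t$ amount to a rotation of $\la$ and give nothing new below. The next definition is \cite[Definition 8]{HKY}, written on the edges of $\cD$ as in \cite[Proposition 4.3]{HKY}.

\begin{Definition}[Algebraic definition]\label{def:alg}
The map $F$ is \emph{algebraic} with mean curvature $H$ if, up to a rigid motion, it is given by \eqref{eq:sym}, where on every edge $(b,w)$
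\begin{equation}\label{eq:lax}
\cP_w\cP_b^{-1}=\frac1\kappa
\begin{pmatrix}c_1+c_2\la^{-2}&c_3\la+c_4\la^{-1}\\-\bar c_3\la^{-1}-\bar c_4\la&\bar c_1+\bar c_2\la^2\end{pmatrix},
\qquad \kappa=|1-H\alpha\la^{-2}|.
\end{equation}
Here $c_1,\dots,c_4$ are complex numbers depending on the edge, and $\alpha$ is a $\C^\times$-valued labelling with $|H\alpha|\neq1$.
\end{Definition}

\subsection{The Weierstrass type representation and its converse}
Let $\alpha$ be a labelling with $0<|H\alpha|<1$. Let $z:\cV(\cD)\to\C$ take different values at the ends of every edge of $\cD$ and of $\cG$, and solve the cross-ratio system
\begin{equation}\label{eq:cr}
\frac{(z_0-z_1)(z_2-z_3)}{(z_1-z_2)(z_3-z_0)}=\frac{\alpha_1}{\alpha_2}.
\end{equation}
This equation is equivalent to $\frac{\alpha_1}{z_0-z_1}-\frac{\alpha_2}{z_0-z_3}=\frac{\alpha_1-\alpha_2}{z_0-z_2}$. Summing around $v_0$, one sees as in \cite{BS} that $z|_{\cV(\cG)}$ solves the \emph{additive rational Toda system}
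\[
\sum_{Q\ni v_0}\frac{\alpha_1-\alpha_2}{z_0-z_2}=0
\]
at the interior black vertices. A \emph{wave function} is a map $\Phi_-:\cV(\cD)\to\LN$ with $\Phi_{-,j}=L_{ij}\Phi_{-,i}$ on the edges, where
\begin{equation}\label{eq:L}
L_{ij}=\frac1{\sqrt{1-H\alpha\la^{-2}}}
\begin{pmatrix}1&H(z_i-z_j)\la^{-1}\\ \alpha(z_i-z_j)^{-1}\la^{-1}&1\end{pmatrix}.
\end{equation}
Its value at one vertex is arbitrary. The inequality $|H\alpha|<1$, rather than the opposite one printed in \cite[Section 3.1]{HKY}, is what places $L_{ij}$ in $\LN$.

The \emph{Weierstrass type representation} applies \eqref{eq:sym} to the unitary factor $\Phi$ of the Iwasawa decomposition $\Phi_-=\Phi_+\Phi$. By \cite[Theorem 4.7]{HKY}, the gauged version of this construction on $\cG$ and $\cG^*$ gives the same surfaces.

\begin{Theorem}[The converse Weierstrass representation]\label{thm:main}
For a regular CMC pair $F$ the following are equivalent.
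\begin{enumerate}
\item $F$ is balanced.
\item $F$ is algebraic for some $H>0$.
\item For every $H>0$, the pair $F$ is obtained, up to a rigid motion, from a solution of the additive rational Toda system by the Weierstrass type representation.
\end{enumerate}
In this case $R_Q=r_1-r_2$ for a real labelling $r$, and the labels in $(3)$ can be taken to be
\begin{equation}\label{eq:alpha}
H\bar\alpha=\frac{H\omega-\I}{H\omega+\I},\qquad \omega=r+\I\,\ell .
\end{equation}
\end{Theorem}

Note that the pair alone does not determine $H$. The next theorem decides when condition (1) is redundant. We use the following property of the graph.
\begin{itemize}
\item[(S)] No strip is closed, two distinct strips pass through at most one common quadrilateral, and the edges at any vertex lie in distinct strips.
\end{itemize}
It holds whenever $\cD$ can be drawn as a rhombic tiling of the plane, that is, for isoradial graphs; see \cite{KS}.

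\begin{Theorem}[Comparison of the two definitions]\label{thm:graphs}
\mbox{}
\begin{enumerate}
\item If $\cG$ is a triangulation, then every CMC pair in general position is algebraic.
\item If $\cD$ satisfies {\rm(S)} and $\cG$ is not a triangulation, then there is a CMC pair in general position which is not algebraic for any $H$.
\end{enumerate}
\end{Theorem}

Imposing the isothermic condition on both $(f,f^*)$ and $(f^*,f)$ does not restore the equivalence; see Example \ref{ex:two}.

\subsection{A variational principle}
Fix $H$, a real labelling $r$ and a positive labelling $\ell$. Put $R_Q=r_1-r_2$, $\omega=r+\I\,\ell$ and
\[
P(\omega)=-\frac1{12}\Big(\omega^3+\frac{3\omega}{H^2}\Big).
\]
The triangles $(F_0,F_1,F_2)$ and $(F_0,F_2,F_3)$ form an oriented polyhedral surface $X_F$. It consists of the cones from $f^*$ over the faces of $f$. Let $\theta_\fe$ be its exterior dihedral angle at an interior edge $\fe$ of $\cD$, and $\theta_Q$ that at the diagonal $F_0F_2$. These angles are defined modulo $2\pi$, and are positive at convex edges when the normals point outward.

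We call $F$ \emph{admissible} if $|a_\fe|=\ell_\fe$ on all edges, all triangles are non-degenerate, and no $\theta_Q$ vanishes. We then take $\theta_Q\in(0,2\pi)$. With $s=|F_2-F_0|$ and $\arccot$ valued in $(0,\pi)$, define
\begin{align*}
\Gamma_Q&=\frac s8\Big(\ell_1^2+\ell_2^2-r_1^2-r_2^2-\frac2{H^2}\Big)-\frac{s^3}{24}-\frac{(\ell_1^2-\ell_2^2)(r_1^2-r_2^2)}{8s},\\
G_Q&=\Re\big(P(\omega_1)-P(\omega_2)\big)\log(R_Q^2+s^2)+\frac{R_Qs^2}{12}
+\Gamma_Q\Big(\theta_Q-2\arccot\frac{R_Q}{s}\Big),
\end{align*}
and
\begin{equation}\label{eq:S}
\cS(F)=\Vol(X_F)+\sum_\fe\Im P(\omega_\fe)\,\theta_\fe+\sum_QG_Q .
\end{equation}
Here $\Vol$ is the sum of $\frac16\det$ of the vertices over all oriented triangles. On an infinite graph the sums are formal, and only finitely many terms change under the variations below.

\begin{Theorem}[Variational principle]\label{thm:var}
Let $F$ be a balanced CMC pair whose triangles are non-degenerate. Let $\ell$ be its edge lengths and $r$ any labelling with $R_Q=r_1-r_2$. Then $F$ is admissible, and for every $H>0$ the following hold.
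\begin{enumerate}
\item $F$ is a critical point of $\cS$ among admissible maps, with respect to variations of finitely many interior vertices.
\item If $\cG$ is a triangulation and $F$ is in general position, then along these variations $f^*$ is a smooth function of $f$. The surface $f$ is a critical point of the resulting functional $\cS(f)$ under arbitrary variations of finitely many interior vertices.
\end{enumerate}
\end{Theorem}

Proposition \ref{prp:first} adds a converse: the balanced pairs are characterized by the first variation formula for $\cS$ on finite domains. On fine triangulations, $2H\cS(f)$ equals
\[
\Area(f)+2H\Vol(f)+\text{const}
\]
up to $O(\varepsilon^4)$ per cell, where $\varepsilon$ is the edge length; see Proposition \ref{prp:expansion}.

\section{CMC pairs and skew parallelogram nets}\label{sc:skew}
Given $R_Q$ and $R_Q^*$, define $r_1=r_1(Q)$ and $r_2=r_2(Q)$ by
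\begin{equation}\label{eq:r}
R_Q=r_1-r_2,\qquad R_Q^*=-(r_1+r_2).
\end{equation}
These numbers need not form a labelling. For an oriented edge $(v_i,v_j)$ of the $k$-th kind in $Q$ put $p_{ij}=r_k+F_j-F_i$. Then $p_{ji}=\overline{p_{ij}}$ and
\[
E_Q=p_{01}-p_{21}=p_{32}-p_{30},\qquad E_Q^*=-(p_{30}+p_{01}).
\]

\begin{Lemma}\label{lem:quad}
Let $E_Q\ne0$. Then \eqref{eq:cmc} holds if and only if opposite edges have equal length and
\begin{equation}\label{eq:par}
p_{12}\,p_{01}=p_{32}\,p_{03}.
\end{equation}
In this case $E_QE_Q^*=p_{21}^2-p_{01}^2$.
\end{Lemma}
\begin{proof}
Write $E=E_Q$. The first equation of \eqref{eq:cmc} says $Ep_{23}=p_{10}E$, and
\[
Ep_{23}-p_{10}E=|p_{32}|^2-|p_{01}|^2+\overline{p_{12}p_{01}-p_{32}p_{03}}.
\]
As \eqref{eq:cmc} implies the equality of lengths, the equivalence follows. The second equation of \eqref{eq:cmc} says $Ep_{30}=p_{21}E$. Therefore
\[
-EE_Q^*=p_{21}(p_{01}-p_{21})+(p_{01}-p_{21})p_{01}=p_{01}^2-p_{21}^2.\qedhere
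\]
\end{proof}

An interior edge $\fe$ receives two numbers. Let $r^+_\fe=r_1(Q)$ for the quadrilateral $Q$ in which $\fe$ is of the first kind, and $r^-_\fe=r_2(Q')$ for the other quadrilateral $Q'$.

\begin{Lemma}\label{lem:jump}
Assume \eqref{eq:cmc} on all quadrilaterals. For every interior vertex $v$ and every interior white vertex $w$,
\begin{align}
\sum_{Q\ni v}R_Q&=\sum_{\fe\ni v}(r^+_\fe-r^-_\fe),\label{eq:jump1}\\
\sum_{Q\ni w}E_QE_Q^*&=-\sum_{\fe\ni w}(r^+_\fe-r^-_\fe)(r^+_\fe+r^-_\fe+2a_\fe).\label{eq:jump2}
\end{align}
\end{Lemma}
\begin{proof}
Each quadrilateral at $v$ has one edge of each kind at $v$, which gives \eqref{eq:jump1}. By Lemma \ref{lem:quad}, the left side of \eqref{eq:jump2} is $\sum_{\fe\ni w}\big((r_\fe^-+a_\fe)^2-(r^+_\fe+a_\fe)^2\big)$.
\end{proof}

\begin{Lemma}\label{lem:label}
Real numbers $R_Q$ satisfy \eqref{eq:bal} if and only if $R_Q=r_1-r_2$ for a real labelling $r$. The labelling is unique up to an additive constant.
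\end{Lemma}
\begin{proof}
For a labelling the sum \eqref{eq:bal} telescopes. Conversely, form a graph with one node for each edge of $\cD$ and one arc for each corner of each quadrilateral $Q$. Direct this arc from the edge of the second kind to the edge of the first kind, and give it the value $R_Q$. Attaching a $2$-cell for every quadrilateral and every interior vertex gives a simply connected complex.

The $1$-form just defined sums to zero around each quadrilateral, and by \eqref{eq:bal} also around each interior vertex. So it has a primitive $r$, unique up to a constant. Opposite edges of a quadrilateral receive the same value, so $r$ is a labelling.
\end{proof}

By Lemmas \ref{lem:jump} and \ref{lem:label}, the equations \eqref{eq:cmc} and \eqref{eq:bal} already imply \eqref{eq:iso} for a suitable $R^*$.

\section{The Weierstrass representation of balanced pairs}\label{sc:DPW}
Put $D=\di(e^{\I t/2},e^{-\I t/2})$ for $t\in\R$. For a map $\cP:\cV(\cD)\to\LSU$ let
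\begin{equation}\label{eq:Psi}
\Psi_b=D^{-1}\cP_b\ \text{ at black vertices},\qquad \Psi_w=D\cP_w\ \text{ at white vertices}.
\end{equation}
Then \eqref{eq:sym} becomes $F=-\frac1H\Psi^{-1}\partial_t\Psi|_{t=0}$ at all vertices. This expression does not change if $\Psi_v$ is multiplied on the left by a unit quaternion independent of $t$. It changes by a rigid motion if all $\Psi_v$ are multiplied on the right by the same ${\rm SU}_2$-valued function of $t$.

\subsection{From frames to balanced pairs and back}
\begin{Lemma}\label{lem:algbal}
A regular algebraic CMC pair is balanced.
\end{Lemma}
\begin{proof}
We may assume that $F$ is given by \eqref{eq:sym}. By \eqref{eq:lax}, the entries of $\kappa\,\Psi_w\Psi_b^{-1}=\kappa\,D\cP_w\cP_b^{-1}D$ are linear combinations of $\la$ and $\la^{-1}$. So this quaternion is a combination of $\cos t$ and $\sin t$ with quaternionic coefficients. Replace $\Psi_v$ by $\Psi_v(0)^{-1}\Psi_v$. Then
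\[
\Psi_j\Psi_i^{-1}=\frac{\kappa(0)}{\kappa(t)}\big(\cos t-Hp_{ij}\sin t\big),\qquad p_{ij}\in\HH,\quad p_{ji}=\overline{p_{ij}},
\]
on every oriented edge. Differentiation at $t=0$ gives $\Im p_{ij}=F_j-F_i$. Taking norms gives
\[
\cos^2t-2H\Re p_{ij}\cos t\sin t+H^2|p_{ij}|^2\sin^2t=\kappa(t)^2/\kappa(0)^2 .
\]
Hence $r=\Re p$ and $|p|$ depend only on $\alpha$, so they are labellings.

Now compute $\Psi_2\Psi_0^{-1}$ along both sides of a quadrilateral. The scalar factors agree, and the coefficient of $\sin^2t$ yields \eqref{eq:par}. By regularity $E_Q\neq0$. So Lemma \ref{lem:quad} gives \eqref{eq:cmc} with $R_Q=r_1-r_2$, and Lemma \ref{lem:label} applies.
\end{proof}

\begin{Proposition}\label{prp:frame}
Let $F$ be a regular balanced pair and $H>0$. There is a labelling $r$ with $R_Q=r_1-r_2$ such that the labelling $\alpha$ of \eqref{eq:alpha} satisfies $0<|H\alpha|<1$. Moreover there is $\Phi:\cV(\cD)\to\LSU$ which gives $F$ by \eqref{eq:sym}, up to a rigid motion, and satisfies
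\begin{equation}\label{eq:U}
\Phi_j\Phi_i^{-1}=\frac1\kappa
\begin{pmatrix}d&\mu\la^{-1}-\bar\nu\la\\ \nu\la^{-1}-\bar\mu\la&\bar d\end{pmatrix},
\qquad\kappa=|1-H\alpha\la^{-2}|,
\end{equation}
on every edge, with $d,\mu,\nu\in\C$ depending on the oriented edge.
\end{Proposition}
\begin{proof}
Take $r$ from Lemma \ref{lem:label}. There are only countably many edges, so after adding a constant to $r$ we have $H\omega\ne\I$ on all of them. As $\ell>0$, it follows that $0<|H\alpha|<1$.

Put $N_{ij}=\cos t-Hp_{ij}\sin t$. Then
\begin{equation}\label{eq:norm}
|N_{ij}|=|\cos t-H\omega\sin t|=\tfrac12|H\omega+\I|\,\kappa
\end{equation}
is a nowhere vanishing labelling. By \eqref{eq:par} and $p_{01}+p_{12}=p_{03}+p_{32}$ we have $N_{12}N_{01}=N_{32}N_{03}$. Fix a black vertex $b_0$. Since $\cD$ is simply connected, there is a map $\Psi$ with
\[
\Psi_j=\frac{N_{ij}}{|N_{ij}|}\Psi_i,\qquad\Psi_{b_0}=1.
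\]
It satisfies $\Psi(0)=1$, and $-\frac1H\partial_t\Psi(0)=F-F(b_0)$.

Next we construct a Gauss map. Regard $N_{ij}$ as a complex matrix and a Laurent polynomial in $\la$. Its coefficient of $\la$ is $A_{ij}=\frac12(\id+\I Hp_{ij})$. The eigenvalues of $p_{ij}$ are $\omega$ and $\bar\omega$, so
\[
4\det A_{ij}=(1+\I H\omega)(1+\I H\bar\omega)\ne0 .
\]
Moreover $A_{ji}$ is the adjugate of $A_{ij}$, and $A_{12}A_{01}=A_{32}A_{03}$. Hence a complex line in $\C^2$ at $b_0$ extends to lines $Y_v\subset\C^2$ with $Y_j=A_{ij}Y_i$ on all edges. Choose $g_v\in{\rm SU}_2$ which maps $Y_v$ to the second coordinate axis if $v$ is black, and to the first if $v$ is white.

On an edge $(b,w)$ consider $M=g_wN_{bw}g_b^{-1}$. Its entries are combinations of $\la$ and $\la^{-1}$. By the choice of $g$, the lower right entry has no term in $\la$. Since $M$ is quaternionic, the upper left entry has no term in $\la^{-1}$. Thus $D^{-1}MD^{-1}$ has constant diagonal, and its other entries are combinations of $\la^{\pm1}$. Define
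\[
\Phi_b=Dg_b\Psi_b\,g_{b_0}^{-1}D^{-1},\qquad \Phi_w=D^{-1}g_w\Psi_w\,g_{b_0}^{-1}D^{-1}.
\]
Then $\Phi_w\Phi_b^{-1}=D^{-1}MD^{-1}/|N_{bw}|$, which has the form \eqref{eq:U} by \eqref{eq:norm}. So does its inverse. These transition matrices lie in $\LSU$ and $\Phi_{b_0}=\id$, so $\Phi$ takes values in $\LSU$. By the remarks following \eqref{eq:Psi}, it gives $F$ up to a rigid motion.
\end{proof}

\begin{Remark}
Comparing determinants in \eqref{eq:U} gives $\mu\nu=H\alpha$. With $u=\mu/H$ this is the transition matrix of \cite[Definition 5]{HKY}. The condition $\arg\alpha_1\ne\arg\alpha_2$ imposed there is not needed in what follows.
\end{Remark}

\subsection{From frames to the Toda system}
\begin{Lemma}\label{lem:baire}
For every map $\Phi:\cV(\cD)\to\LSU$ there is $g\in\LSU$ such that $\Phi_vg$ lies in the big cell for all $v$.
\end{Lemma}
\begin{proof}
Let $\Omega$ be the intersection of the big cell with $\LSU$. The big cell is invariant under left multiplication by $\LP$. So under the homeomorphism of Theorem \ref{thm:iwasawa} it corresponds to $\LPR\times\Omega$. By Theorem \ref{thm:birkhoff}, $\Omega$ is therefore open and dense in $\LSU$. This group is completely metrizable, and by Baire's theorem the countably many sets $\Phi_v^{-1}\Omega$ have a common point.
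\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Lemma \ref{lem:algbal} gives $(2)\Rightarrow(1)$. For the other implications put $\Delta_-=\sqrt{1-H\alpha\la^{-2}}$ and $\Delta_+=\sqrt{1-H\bar\alpha\la^2}$, so that $\kappa=\Delta_+\Delta_-$. As $|H\alpha|<1$, the function $\Delta_-$ is holomorphic and non-zero for $1\le|\la|\le\infty$, with $\Delta_-(\infty)=1$. Likewise $\Delta_+$ is holomorphic and non-zero for $|\la|\le1$.

$(1)\Rightarrow(3)$. Take $\Phi$ from Proposition \ref{prp:frame} and replace it by $\Phi g$ as in Lemma \ref{lem:baire}. This preserves \eqref{eq:U} and moves the surface rigidly. Decompose $\Phi=\Phi_+\Phi_-$ with $\Phi_+\in\LP$ and $\Phi_-\in\LN$. On an edge,
\[
\Delta_-\Phi_{-,j}\Phi_{-,i}^{-1}=\Delta_+^{-1}\,\Phi_{+,j}^{-1}\,(\kappa\,\Phi_j\Phi_i^{-1})\,\Phi_{+,i}.
\]
The left side is $\id$ plus negative powers of $\la$. The right side has no powers below $\la^{-1}$. By the twisting condition, both sides equal
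\[
\begin{pmatrix}1&\mu_{ij}\la^{-1}\\ \nu_{ij}\la^{-1}&1\end{pmatrix}
\]
for some constants $\mu_{ij},\nu_{ij}$. The determinant gives $\mu_{ij}\nu_{ij}=H\alpha\neq0$.

Let $-Hz_v$ be the coefficient of $\la^{-1}$ in the upper right entry of $\Phi_{-,v}$. Then $\mu_{ij}=H(z_i-z_j)$. Thus $z_i\neq z_j$, and $\Phi_{-,j}\Phi_{-,i}^{-1}$ is the matrix $L_{ij}$ of \eqref{eq:L}. The upper left entry of $L_{12}L_{01}=L_{32}L_{03}$ gives $\mu_{12}\nu_{01}=\mu_{32}\nu_{03}$, which is \eqref{eq:cr}.

It remains to check that $z_0\neq z_2$. Otherwise \eqref{eq:cr} gives $\alpha_1=\alpha_2$, so $L_{12}=L_{10}$ and $\Phi_{-,2}=\Phi_{-,0}$. Then $\Phi_2\Phi_0^{-1}$ lies in $\LP\cap\LSU$, so it is constant and diagonal. This gives $F_0=F_2$, contrary to regularity.

Hence $z$ solves the Toda system on $\cG$ and $\Phi_-$ is a wave function for it. Finally $\Phi_-=\Phi_+^{-1}\Phi$ is an Iwasawa decomposition, so the representation returns $F$.

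$(3)\Rightarrow(2)$. If $\Phi_-=\Phi_+\Phi$ is an Iwasawa decomposition of a wave function, then
\[
\kappa\,\Phi_j\Phi_i^{-1}=\Delta_+\,\Phi_{+,j}^{-1}\,(\Delta_-L_{ij})\,\Phi_{+,i}
\]
has no powers below $\la^{-1}$. It is quaternionic on the unit circle, so it has no powers above $\la$. Being twisted, it has the form \eqref{eq:lax} with $c_2=0$.
\end{proof}

\section{Triangulations and non-algebraic pairs}\label{sc:graphs}

\subsection{Triangulations}
\begin{proof}[Proof of Theorem {\rm\ref{thm:graphs} (1)}]
Define $r^\pm$ from the given $R$ and $R^*$ as in Section \ref{sc:skew}. By \eqref{eq:iso} and the imaginary part of \eqref{eq:jump2},
\[
\sum_{\fe\ni w}(r_\fe^+-r_\fe^-)\,a_\fe=0
\]
at every interior white vertex. The sum has three terms, and the three vectors $a_\fe$ are linearly independent. So $r^+_\fe=r^-_\fe$ on every interior edge. By \eqref{eq:jump1} the pair is balanced, and Theorem \ref{thm:main} applies.
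\end{proof}

\subsection{An existence lemma}
To construct counterexamples on an arbitrary graph we solve \eqref{eq:cmc} with prescribed $R$.

\begin{Lemma}\label{lem:exist}
Suppose that no strip is closed. Choose a real number $R_Q\neq0$ for every quadrilateral. For every strip $T$ choose an edge $\fe_T$ of $T$ and a vector $A_T\in\R^3$. Then there is a map $F$ which satisfies \eqref{eq:cmc} and $a_{\fe_T}=A_T$ for all $T$.
\end{Lemma}
\begin{proof}
Fix a listing of the vertices of each quadrilateral. Let $B$ be the set of families $(x_Q)$ in $\R^3$ with $|x_Q|\le|A_T|+|A_{T'}|$, where $T,T'$ are the strips through $Q$. In the product topology $B$ is a compact convex subset of a locally convex space.

For $x\in B$ put $E_Q=R_Q+x_Q\ne0$. Starting from $a_{\fe_T}=A_T$, define vectors $a_\fe$ along each strip by the rules
\begin{equation}\label{eq:transport}
a_{23}=-E_Q^{-1}a_{01}E_Q,\qquad a_{03}=-E_Q^{-1}a_{21}E_Q,
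\end{equation}
where $a_{ij}$ belongs to the edge $v_iv_j$. This is possible since no strip is closed, and it preserves lengths. Put $x'_Q=a_{01}-a_{21}$. Each $x'_Q$ depends continuously on finitely many coordinates of $x$, so $x\mapsto x'$ is a continuous map of $B$ into itself. By the Schauder--Tychonoff theorem it has a fixed point.

At a fixed point,
\[
a_{03}-a_{23}=E_Q^{-1}x_QE_Q=x_Q=a_{01}-a_{21}.
\]
So the edge vectors close around every quadrilateral and integrate to a map $F$ with $F_2-F_0=x_Q$. Now \eqref{eq:transport} is \eqref{eq:cmc}.
\end{proof}

\subsection{Counterexamples}
\begin{proof}[Proof of Theorem {\rm\ref{thm:graphs} (2)}]
Let $w_0$ be a face with at least four corners, and let $\fe_1,\dots,\fe_4$ be distinct edges of $\cD$ at $w_0$. By (S) we can number the strips $T_1,T_2,\dots$ so that $\fe_n$ lies in $T_n$ for $n\le4$. For $n\geq5$ choose any edge $\fe_n$ of $T_n$. Put $t_n=2^{-n}$ and
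\[
A_n=(1,t_n,t_n^2)\quad(n\ne4),\qquad A_4=-(1,t_4,t_4^2).
\]
Choose $j_1,\dots,j_4\in\R$ with $\sum j_nA_n=0$ and $\max|j_n|=1$. As $A_1,A_2,A_3$ are independent, $j_4\ne0$. The first coordinate of the relation gives $\sum j_n=2j_4\neq0$. For a constant $C\ge1$ to be fixed later, put $\varrho_n=8^nC+c$, where $c$ is determined by $\sum_{n\le4}j_n\varrho_n=0$.

\emph{Construction.} For $n\ge5$, let $T_n$ carry the value $\varrho_n$ in all its quadrilaterals. For $n\le4$, the edge $\fe_n$ divides $T_n$ into two parts. Let them carry the values $\varrho_n\pm j_n/2$, arranged so that $r^\pm_{\fe_n}=\varrho_n\pm j_n/2$. This defines $r_1(Q)$ and $r_2(Q)$, and hence $R$ and $R^*$ by \eqref{eq:r}. Where $T_m$ crosses $T_n$ we have $m\ne n$ and
\[
|R_Q|\ge C|8^m-8^n|-1\ge\tfrac12C\,8^{\max(m,n)} .
\]
Lemma \ref{lem:exist} gives a map $F$ satisfying \eqref{eq:cmc} with $a_{\fe_n}=A_n$.

We have $r^+_\fe=r^-_\fe$ except on $\fe_1,\dots,\fe_4$. So by \eqref{eq:jump2} the isothermic condition holds at all interior white vertices other than $w_0$. At $w_0$ it holds because $\sum_{n\le4}j_n(\varrho_n+A_n)=0$. Thus $F$ is a CMC pair.

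\emph{General position.} Since $|A_n|\le2$, we have $|F_2-F_0|\le4$. So conjugation by $E_Q$ is a rotation by an angle at most $8/|R_Q|$. By (S), the sum of these angles along $T_n$ is at most
\[
\frac{16}C\sum_{m\neq n}8^{-\max(m,n)}\le\frac{16}{C}(n+1)8^{-n}\le\frac{16}{C}\,t_n^2 .
\]
Hence every edge of $T_n$ satisfies $\pm a_\fe=(1,t_n,t_n^2)+O(C^{-1}t_n^2)$ for one of the signs, with an absolute implied constant.

Take three such vectors from strips with indices $l<m<n$. Subtract the third from the first two, and divide the differences by $t_l-t_n\ge t_l/2$ and $t_m-t_n\geq t_m/2$ respectively. Up to errors $O(C^{-1}t_l)$ we obtain
\[
(0,1,t_l+t_n),\qquad(0,1,t_m+t_n),\qquad(1,t_n,t_n^2).
\]
The determinant is therefore $t_m-t_l+O(C^{-1}t_l)$. As $t_l-t_m\ge t_l/2$, it is non-zero for all triples once $C$ is large. The edges at a vertex lie in distinct strips, so $F$ is in general position.

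In particular no quadrilateral is collinear, and $R$ is determined by $F$. By \eqref{eq:jump1}, $\sum_{Q\ni w_0}R_Q=\sum j_n\ne0$. So $F$ is not balanced, and by Theorem \ref{thm:main} it is not algebraic.
\end{proof}

\begin{Example}[A non-algebraic pair which is isothermic on both sides]\label{ex:two}
Let $\cD=\Z^2$, and let $\be_1,\be_2,\be_3$ be the standard basis of $\R^3$. Give every horizontal strip the value $0$. Each vertical strip contains one edge $\fe$ of the horizontal axis. Give its two halves the values $\pm1$ so that $r^\pm_\fe=\pm1$. Then $R_Q=\pm1$, and Lemma \ref{lem:exist} gives a solution of \eqref{eq:cmc} with $F(m,0)=m\be_1$ and $F(0,n)=2n\be_2$. It is regular, since $\ell_1\ne\ell_2$ on every quadrilateral.

At each vertex of the horizontal axis the two horizontal vectors $a_\fe$ are opposite. So the right side of \eqref{eq:jump2} vanishes at all vertices, black and white. By \eqref{eq:vector}, exchanging the colours preserves \eqref{eq:cmc} with $r_1$ and $r_2$ exchanged. Hence both $(f,f^*)$ and $(f^*,f)$ are CMC pairs. The four quadrilaterals at the origin are not collinear, and their numbers $R_Q$ add up to $4$. Thus the pair is not algebraic.
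\end{Example}

\section{The variational principle}\label{sc:var}

\subsection{The first variation}
Fix $H$ and labellings $r$, $\ell$, and let $F$ be admissible. An \emph{admissible variation} $\dot F$ is an infinitesimal motion of the vertices which preserves the lengths $\ell_\fe$ to first order. We extend it affinely over the triangles. For a triangle $\tau$ with unit normal $n_\tau$, choose $\xi_\tau\in\R^3$ with $\dot n_\tau=\xi_\tau\times n_\tau$; its component along $n_\tau$ will not matter.

Suppose that $\tau$ and $\tau'$ share an edge of length $\ell$, and let $e$ and $e'=-e$ be the edge vectors oriented as in $\partial\tau$ and $\partial\tau'$. The exterior angle $\theta$ is the angle of the rotation about $e$ which takes $n_\tau$ to $n_{\tau'}$. Therefore
\begin{equation}\label{eq:dtheta}
\ell\,\dot\theta=-\langle\xi_\tau,e\rangle-\langle\xi_{\tau'},e'\rangle .
\end{equation}
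Put
\[
\gamma=\frac{\Im P(\omega)}{\ell}=\frac{\ell^2}{12}-\frac{r^2+H^{-2}}4 .
\]
For an edge $e$ of $\cD$, oriented as in the boundary of an adjacent triangle $\tau$, define
\[
\beta(e)=\gamma\,\langle\xi_\tau,e\rangle-\tfrac12\,r\,\langle e,\dot F\rangle .
\]
Here $\langle e,\dot F\rangle$ has the same value at both ends of $e$, because the length is preserved.

For a finite set $K$ of quadrilaterals, the first variation of $\cS$ on $K$ is
\[
\dot\cS_K=\sum_{\tau\subset K}\int_\tau\langle\dot F,n_\tau\rangle\,dA
+\sum_{\fe\text{ interior to }K}\Im P(\omega_\fe)\,\dot\theta_\fe+\sum_{Q\in K}\dot G_Q .
\]

\begin{Proposition}\label{prp:first}
An admissible map $F$ is a CMC pair with $R_Q=r_1-r_2$ if and only if
\begin{equation}\label{eq:first}
\dot\cS_K=\sum_{e\subset\partial K}\beta(e)
\end{equation}
for every finite set $K$ of quadrilaterals and every admissible variation of its vertices.
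\end{Proposition}
\begin{proof}
By Lemma \ref{lem:jump}, the first condition means that \eqref{eq:cmc} holds with $R_Q=r_1-r_2$. For one quadrilateral put
\[
\eta_Q=\sum_{\tau\subset Q}\int_\tau\langle\dot F,n_\tau\rangle\,dA
-\sum_{e\subset\partial Q}\gamma\,\langle\xi_\tau,e\rangle
+\frac12\sum_{e\subset\partial Q}r\,\langle e,\dot F\rangle .
\]
In $\sum_{Q\in K}\eta_Q$ the terms with $r$ cancel on interior edges. By \eqref{eq:dtheta}, the terms with $\gamma$ on an interior edge add up to $\Im P(\omega_\fe)\dot\theta_\fe$. Hence
\[
\dot\cS_K-\sum_{e\subset\partial K}\beta(e)=\sum_{Q\in K}(\eta_Q+\dot G_Q).
\]
It suffices to show that $\eta_Q+\dot G_Q$ vanishes for all admissible variations exactly when \eqref{eq:cmc} holds on $Q$. We drop the index $Q$.

\emph{Coordinates.} Since opposite edges have equal length, there are positively oriented orthonormal coordinates in which
\[
F_0=(-\tfrac s2,0,0),\quad F_2=(\tfrac s2,0,0),\quad F_1=(-q,-k,h),\quad F_3=(q,k,h).
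\]
Then
\begin{equation}\label{eq:coord}
2qs=\ell_2^2-\ell_1^2,\qquad k^2+h^2=\tfrac12(\ell_1^2+\ell_2^2)-\tfrac14s^2-q^2 .
\end{equation}
The two triangles have area vectors $\frac s2(0,h,k)$ and $\frac s2(0,-h,k)$, so $\cot(\theta/2)=-k/h$. By \eqref{eq:vector}, the equation \eqref{eq:cmc} is equivalent to
\begin{equation}\label{eq:onshell}
Rh+ks=0,\qquad\text{that is,}\qquad\theta=2\arccot(R/s).
\end{equation}

\emph{Reduction by symmetry.} The half-turn about the $\be_3$-axis maps $F_i$ to $F_{i+2}$, indices modulo $4$. It preserves orientations and labels. So the linear forms $\eta$, $\dot s$, $\dot\theta$ and $\dot G$ are invariant under it, and it is enough to evaluate them on invariant variations. Such a variation is given by $\dot F_0$ and $\dot F_1$, subject to two independent length constraints. These variations form a four-dimensional space, with the following basis:
\begin{itemize}
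\item[(a)] the translation $\dot F=\be_3$;
\item[(b)] the rotation $\dot F=\be_3\times F$;
\item[(c)] the folding $\dot F_0=\dot F_2=0$, $\dot F_1=(0,h,k)$, $\dot F_3=(0,-h,k)$, for which $\dot s=0$ and $\dot\theta=-2$;
\item[(d)] the stretching $\dot F_2=-\dot F_0=\frac12\be_1$ which keeps both triangles in their planes, for which $\dot s=1$ and $\dot\theta=0$.
\end{itemize}

\emph{Evaluation.} The two triangles contribute equally. The triangle $(F_0,F_1,F_2)$ has centroid $F_1/3$, and its edges in $\cD$ are $(\frac s2-q,-k,h)$ and $(\frac s2+q,k,-h)$. In the four cases its vector $\xi$ is $0$, $\be_3$, $-\be_1$ and $0$. The three sums in $\eta$, with their signs and factors, are therefore as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
&\text{flux}&\text{terms with }\gamma&\text{terms with }r\\ \hline
\text{(a)}&ks&0&Rh\\
\text{(b)}&\frac h6(\ell_1^2-\ell_2^2)&-2h(\gamma_1-\gamma_2)&\frac12(r_1+r_2)ks\\
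\text{(c)}&\frac s3(k^2+h^2)&s(\gamma_1+\gamma_2)-2q(\gamma_1-\gamma_2)&0\\
\text{(d)}&0&0&-\frac14Rs+\frac12q(r_1+r_2)
\end{array}
\]
Insert the value of $\gamma$ and use \eqref{eq:coord}. The four rows add up, in order, to
\[
Rh+ks,\qquad\tfrac12(r_1+r_2)(Rh+ks),\qquad2\Gamma,\qquad
J:=-\frac{Rs}4-\frac{(r_1+r_2)(\ell_1^2-\ell_2^2)}{4s}.
\]
In case (a) we have $\dot G=0$. So if $\eta+\dot G$ vanishes identically, then \eqref{eq:onshell} holds.

Conversely, assume \eqref{eq:onshell}. Then $\eta=-\Gamma\dot\theta+J\dot s$ for all admissible variations. The factor of $\Gamma$ in $G$ vanishes at $F$, so
\[
\dot G=\Gamma\dot\theta+\Big(\frac{2s\Re(P(\omega_1)-P(\omega_2))-2R\Gamma}{R^2+s^2}+\frac{Rs}6\Big)\dot s .
\]
We must show that the coefficient of $\dot s$ is $-J$. From the definitions of $\Gamma$ and $J$,
\[
2R\Gamma-(R^2+s^2)J=\frac{Rs^3}6+\frac s2\Big(r_1\ell_1^2-r_2\ell_2^2-r_1r_2R-\frac R{H^2}\Big).
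\]
On the other hand $r_1^3-r_2^3=R^3+3r_1r_2R$, which gives
\[
2\Re\big(P(\omega_1)-P(\omega_2)\big)+\frac{R^3}6=\frac12\Big(r_1\ell_1^2-r_2\ell_2^2-r_1r_2R-\frac R{H^2}\Big).
\]
Together these two identities say that the coefficient is $-J$. Thus $\eta+\dot G=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:var}}]
In the coordinates above, \eqref{eq:cmc} gives $Rh+ks=0$. If $h=0$, then $k=0$ and the triangles degenerate. So $h\ne0$, which means $\theta_Q\neq0$, and $F$ is admissible.

(1) Let $K$ consist of the quadrilaterals with a moving vertex and their neighbours. A triangle of $K$ along $\partial K$ either lies in a quadrilateral with no moving vertex, or has all three vertices on the boundary of $\cD$. In both cases it is at rest. So $\dot\cS=\dot\cS_K$, and the right side of \eqref{eq:first} vanishes.

(2) At each face $w$ the three equations $|f^*(w)-f(b)|=\ell_{(b,w)}$ have linearly independent gradients with respect to $f^*(w)$. By the implicit function theorem, every small variation of finitely many interior vertices of $f$ extends uniquely and smoothly to a variation through admissible maps. Now apply (1).
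\end{proof}

\subsection{Relation to area and volume}
Let $\cG$ be a triangulation. For a face $w$, let $\Area_w$ be the area of its triangle. Let $\Vol_w$ be the signed volume of the tetrahedron over it with apex $f^*(w)$. Up to boundary terms $\Vol(X_F)=\Vol(f)+\sum_w\Vol_w$, so that
\[
\cS=\Vol(f)+\sum_w\cS_w+\sum_QG_Q,\qquad \cS_w=\Vol_w+\sum_{\fe\ni w}\Im P(\omega_\fe)\,\theta_\fe .
\]
The hypothesis on $\omega$ in the next statement corresponds, by \eqref{eq:alpha}, to $\alpha=O(\varepsilon^2)$. This is the natural size of a quadratic differential on edges of length $\varepsilon$.

\begin{Proposition}\label{prp:expansion}
Fix $H$ and $C\ge1$, and let $\varepsilon>0$ be small. Let $F$ be admissible, and assume the following:
\begin{itemize}
\item $|\omega_\fe-\I/H|\le C\varepsilon^2$ on all edges;
\item the triangles of $f$ have sides in $[\varepsilon/C,C\varepsilon]$ and angles at least $1/C$;
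\item the unit normals of adjacent triangles of $f$ differ by at most $C\varepsilon$;
\item each $f^*(w)$ lies on the positive side of its triangle.
\end{itemize}
Take $\theta_\fe\in(0,\pi)$. Then for every face $w$, and for the quadrilateral $Q$ of every interior edge of $\cG$,
\[
2H\cS_w=\Area_w-\frac{2\pi}{3H^2}+O(\varepsilon^4),\qquad
G_Q=\Re\big(P(\omega_1)-P(\omega_2)\big)\log\varepsilon^2+O(\varepsilon^4).
\]
The implied constants depend only on $H$ and $C$.
\end{Proposition}
\begin{proof}
We have $P(\I/H)=-\I/(6H^3)$ and $P'(\I/H)=0$. Hence on all edges
\[
P(\omega_\fe)=-\frac{\I}{6H^3}+O(\varepsilon^4).
\]
The squared distances from $f^*(w)$ to the three vertices are $H^{-2}+O(\varepsilon^2)$. Subtracting them from each other shows that the orthogonal projection of $f^*(w)$ to the plane of the triangle is within $O(\varepsilon)$ of the triangle. So the height of the tetrahedron is $H^{-1}+O(\varepsilon^2)$, and the distance from $f^*(w)$ to every point of the triangle is also $H^{-1}+O(\varepsilon^2)$.

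It follows that $\Vol_w=\Area_w/(3H)+O(\varepsilon^4)$, and that the solid angle at the apex is $H^2\Area_w+O(\varepsilon^4)$. By the area formula for spherical triangles, this solid angle equals $2\pi-\sum_{\fe\ni w}\theta_\fe$. Thus
\[
\cS_w=\frac{\Area_w}{3H}-\frac{2\pi-H^2\Area_w}{6H^3}+O(\varepsilon^4),
\]
which is the first claim.

The lateral faces of each tetrahedron meet its base at angles $\pi/2+O(\varepsilon)$, so $\theta_Q=\pi+O(\varepsilon)$. Since $R_Q=O(\varepsilon^2)$, also $2\arccot(R_Q/s)=\pi+O(\varepsilon)$. Finally $\Gamma_Q=O(\varepsilon^3)$, $R_Qs^2=O(\varepsilon^4)$ and $\log(R_Q^2+s^2)=\log\varepsilon^2+O(1)$. The second claim follows.
\end{proof}

\section{Summary and open questions}
For non-zero mean curvature, the regular pairs obtained from the additive rational Toda system are exactly the balanced ones. Among graphs with property (S), the geometric and algebraic definitions agree for all pairs in general position precisely on triangulations. Algebraic pairs with non-degenerate triangles are critical for the functional \eqref{eq:S}. On fine triangulations this functional differs from the polyhedral area--volume functional by constants and local terms of fourth order.

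Some questions are not settled here. We have not treated the minimal case $H=0$, for which Lam \cite{L} has a representation by the larger class of discrete holomorphic quadratic differentials. The converse in Proposition \ref{prp:first} uses variations with free boundary; we do not claim that every critical point for interior variations is a CMC pair. Finally, Proposition \ref{prp:expansion} is a statement about the functional. It does not prove that the discrete surfaces converge to smooth ones.

\appendix
\section{Loop groups}\label{app:loop}
Let $\LSL$ be the group of smooth maps $g:S^1\to{\rm SL}_2\C$ with $g(-\la)=\sigma_3g(\la)\sigma_3$, in the $C^\infty$ topology. We use the following subgroups:
\begin{itemize}
\item $\LSU$, the loops with values in ${\rm SU}_2$;
\item $\LP$, the loops which extend holomorphically to the unit disk;
\item $\LPR$, the loops in $\LP$ whose value at $0$ has positive diagonal entries;
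\item $\LN$, the loops which extend holomorphically to $1<|\la|\le\infty$ with value $\id$ at $\infty$.
\end{itemize}
The intersection $\LP\cap\LSU$ consists of the constant diagonal unitary matrices. Multiplying a frame on the left by such a matrix does not affect \eqref{eq:sym}. The following theorems are in \cite[Chapter 8]{PS}; for the twisted groups see \cite{DPW}.

\begin{Theorem}[Birkhoff decomposition]\label{thm:birkhoff}
The set $\LP\cdot\LN$, called the big cell, is open and dense in $\LSL$.
\end{Theorem}

\begin{Theorem}[Iwasawa decomposition]\label{thm:iwasawa}
Multiplication is a homeomorphism from $\LPR\times\LSU$ onto $\LSL$.
\end{Theorem}

\end{document}
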